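# Secret sharing on Poisson boundaries: arbitrary quotients, all access structures, and non-amenable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alpeev determined the pairs of groups whose product carries a non-Liouville measure with two Liouville marginals. We extend this in three directions.

1. For any countable group and any countable family of quotients, we determine which kernels of the boundary actions can occur simultaneously.
2. For any finite or countable direct sum, we determine which families of marginals can be exactly the non-Liouville ones.
3. We remove amenability: the Poisson boundary of a product of two groups can fail to be generated by the marginal boundaries if and only if both groups have non-trivial ICC quotients.

## 1. Introduction

Groups are countable and measures are probability measures. A measure is *non-degenerate* if its support generates the group as a semigroup, and *Liouville* if its Poisson boundary is trivial. A group is *ICC* if every non-identity element has an infinite conjugacy class. The trivial group counts as ICC.

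Let $\mu$ be non-degenerate on $G$, and let $N\trianglelefteq G$. Write $\partial(G/N,\mu)$ for the Poisson boundary of the projected walk. Let $H_\mu(N)$ be the space of bounded functions on $G$ that are constant on $N$-cosets and satisfy
$$f(x)=P_\mu f(x):=\sum_y\mu(y)f(xy).$$
Put
$$K_\mu(N)=\{g: f(gx)=f(x)\text{ for all }x\in G,\ f\in H_\mu(N)\}.$$
This is the kernel of the action of $G$ on $\partial(G/N,\mu)$. We have $H_\mu(K_\mu(N))=H_\mu(N)$, and the walk on $G/N$ is Liouville exactly when $K_\mu(N)=G$.

Let $\widehat N$ be the intersection of all normal subgroups $P\ge N$ with $G/P$ ICC. Then $G/\widehat N$ is itself ICC.

### Previous results

For measures of finite entropy on $G_1\times G_2$, the Poisson boundary is generated by the two marginal boundaries [EF, Claim 4.1]. Kaimanovich [K] showed that this fails in general: a product of two lamplighter groups carries a non-Liouville measure with Liouville marginals.

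Alpeev [A] proved that such a measure exists if and only if $G_1$ and $G_2$ are amenable and have non-trivial ICC quotients. For ICC factors he obtained a symmetric, fully supported measure with an essentially free boundary action. To my knowledge, this is the strongest previous result on the problem.

There are three related results.

- Forghani and Frisch [FF] proved a threshold version of secret sharing for convex combinations of measures, rather than for marginals.
- Chawla and Frisch [CF] showed that, on a group with a non-trivial ICC quotient, the Poisson boundary can always be strictly enlarged by a randomized stopping time.
- Erschler and Kaimanovich [EK, Theorem B] proved that the kernels of boundary actions of non-degenerate measures are exactly the amenable normal subgroups with ICC quotient.

We use the necessity half of the last theorem (see also [J]). Applied to $G/N$, it gives
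$$K_\mu(N)/N\text{ is amenable},\qquad G/K_\mu(N)\text{ is ICC},\qquad\text{hence }H_\mu(N)=H_\mu(\widehat N).\tag{1}$$

### New results

**Theorem A.** Let $\mathcal N$ be a countable family of normal subgroups of a group $G$. For each $N\in\mathcal N$, let $\kappa(N)\ge N$ be a normal subgroup of $G$. The following are equivalent.

1. Some non-degenerate $\mu$ satisfies $K_\mu(N)=\kappa(N)$ for all $N\in\mathcal N$.
2. For all $N,N'\in\mathcal N$, the group $\kappa(N)/N$ is amenable, $G/\kappa(N)$ is ICC, and $N'\le\kappa(N)$ implies $\kappa(N')\le\kappa(N)$.

In this case $\mu$ can be chosen symmetric and fully supported, with $G/\kappa(N)$ acting essentially freely on $\partial(G/N,\mu)$ for every $N\in\mathcal N$.

A single subgroup gives the case treated in [EK]. If $G$ has only countably many normal subgroups, Theorem A describes all possible maps $K_\mu$.

**Corollary A′.** A group $G$ carries a non-degenerate, non-Liouville measure that is Liouville on *every* proper quotient if and only if $G$ is a non-trivial ICC group whose proper quotients are all amenable. The measure can be chosen symmetric and fully supported, with an essentially free boundary action.

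For a product of two amenable ICC groups, this strengthens Alpeev's theorem from two quotients to all proper quotients. It also shows that no product structure is needed.

Next let $G=\bigoplus_{i\in I}G_i$, with $I$ finite or countable. For $J\subseteq I$, let $G_J=\bigoplus_{i\in J}G_i$, and let $\mu_J$ be the marginal of $\mu$ on $G_J$. The *access structure* of $\mu$ is
$$\mathcal A(\mu)=\{J\subseteq I:\mu_J\text{ is not Liouville}\}.$$
Give $2^I$ the product topology. Let $I_0$ be the set of $i$ for which $G_i$ has no non-trivial ICC quotient.

**Theorem B.** A family $\mathcal A\subseteq2^I$ equals $\mathcal A(\mu)$ for some non-degenerate $\mu$ if and only if:

- (a) $\mathcal A$ is upward closed, is an $F_\sigma$ set, and does not contain $\varnothing$;
- (b) $\{i\}\in\mathcal A$ whenever $G_i$ is non-amenable;
- (c) $J\in\mathcal A$ implies $J\setminus I_0\in\mathcal A$.

The measure can be chosen symmetric and fully supported. If all $G_i$ are ICC, one can also arrange that $G_J$ acts essentially freely on $\partial(G_J,\mu_J)$ for every $J\in\mathcal A$.

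For amenable groups with non-trivial ICC quotients, only (a) remains. Every finite access structure therefore occurs, including every "$k$ out of $n$" threshold. Alpeev's theorem is the case "2 out of 2". For infinite $I$, one measure has prescribed behaviour on continuum many marginals. For example, the non-Liouville marginals can be exactly the cofinite ones. They cannot be exactly the infinite ones, since by Baire's theorem that family is not $F_\sigma$.

Non-amenable marginals are never Liouville, so the last theorem is relative to a reference measure $\rho$. A *stopping transform* of $\rho$ is the law of the $\rho$-walk at an almost surely finite stopping time $\tau\ge1$, which may use independent auxiliary randomness. By optional stopping, such a transform $\mu$ satisfies $H_\rho(N)\subseteq H_\mu(N)$.

**Theorem C.** Let $\rho$ be non-degenerate on $G$, and let $\mathcal N,\mathcal M$ be countable families of normal subgroups. The following are equivalent.

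1. Some fully supported stopping transform $\mu$ of $\rho$ satisfies $H_\mu(N)=H_\rho(N)$ for all $N\in\mathcal N$, and $H_\mu(M)\supsetneq H_\rho(M)$ for all $M\in\mathcal M$.
2. For each $M\in\mathcal M$, the subgroup $\widehat M$ is proper and contains no member of $\mathcal N$.

The case $\mathcal N=\varnothing$, $\mathcal M=\{\{e\}\}$ is due to [CF]. We do not claim symmetry in Theorem C.

**Corollary C′.** There is a non-degenerate measure on $G_1\times G_2$ whose Poisson boundary is not generated by the marginal boundaries if and only if both $G_i$ have non-trivial ICC quotients. In that case the marginals can be made to have the same bounded harmonic functions as any given non-degenerate measures $\rho_1,\rho_2$.

Liouville $\rho_i$ give Alpeev's existence theorem. The corollary applies equally to simple random walks on two non-abelian free groups.

### Sources of the methods

Records and switching elements come from [FHTV] and [EK], and the use of Følner sets from [KV] and [R]. Alpeev [A] records a Følner element in a coordinate that a marginal cannot see, and Lemma 5 extends this idea to normal subgroups. Stopping on a switching set, and detecting the result by a function that is not $\rho$-harmonic, are ideas of [CF]. The choice of intervals in Lemma 6 follows the classical argument for meagre filters [T].

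## 2. Towers of measures

Write $x\equiv_Py$ if $xP=yP$. Let $d(\alpha,\beta)=\sup_E|\alpha(E)-\beta(E)|$, and let $d_P$ be this distance between the images on $G/P$. It does not increase when $P$ is enlarged or both measures are convolved with a third.

A *window* is a finite symmetric subset of $G$ containing $e$. For a window $A$, a set $X$ is *$A$-separating modulo $P$* if, for all $a,b,a',b'\in A$ and $x,x'\in X$,
$$axb\notin AP,\qquad\text{and}\qquad axb\equiv_Pa'x'b'\ \Longrightarrow\ a\equiv_Pa'.$$

A *tower* consists of measures $\mu_k$, finite sets $X_k$ and windows $B_k$, for $k\ge1$, such that
$$B_k\cup X_k\subseteq B_{k+1},\qquad \bigcup_kB_k=G,$$
$$\mu_k(X_k)\ge1-2^{-k},\qquad\mu_i(B_k)\ge1-2^{-k}\quad(i<k).$$
Given a tower, put
$$A_k=B_k^{k^3},\qquad p_k=\frac1{k(k+1)},\qquad\mu=\sum_kp_k\mu_k.$$

Realize the $\mu$-walk as $Z_n=\xi_1\cdots\xi_n$, using independent pairs $(L_n,\xi_n)$. The *level* $L_n$ has law $(p_k)$, and $\xi_n$ has conditional law $\mu_{L_n}$. Note that $\mathbb P(L_n\ge k)=1/k$. Let $t_k=\min\{n:L_n\ge k\}$.

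Let $\Lambda_k$ be the event that:

- $t_{k+1}\le k^3$;
- $\xi_n\in B_k$ for all $n<t_{k+1}$ with $n\ne t_k$;
- $\xi_{t_k}\in X_k$ if $t_k<t_{k+1}$.

Put $\Omega_k=\bigcap_{l\ge k}\Lambda_l$.

**Lemma 1.** $\mathbb P(\Omega_k)\to1$.

*Proof.* The mean of $t_{k+1}$ is $k+1$. Level $k$ occurs at least twice before $t_{k+1}$ with probability $(k+1)^{-2}$. The probability that some $n\le k^3$ has $L_n<k$ and $\xi_n\notin B_k$ is at most $k^32^{-k}$. Hence
$$\mathbb P(\Lambda_k^c)\le\frac{k+1}{k^3}+\frac1{(k+1)^2}+k^32^{-k}+2^{-k},$$
which is summable. ∎

On $\Lambda_k$, every $g\in B_k$ satisfies
$$gZ_n\in A_k\quad(n<t_k),\qquad gZ_n\in gZ_{t_k-1}X_kA_k\quad(t_k\le n<t_{k+1}).\tag{2}$$
All our towers will give a fully supported $\mu$, and we assume this from now on.

**Lemma 2 (decoding).** Let $P_{k_0}\ge P_{k_0+1}\ge\cdots\ge N$ be normal subgroups. Suppose $X_l$ is $A_l$-separating modulo $P_l$ for every $l\ge k_0$.

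(a) For each $k\ge k_0$ there is a measurable shift-invariant function $\psi_k$ of paths in $G/N$ such that, on $\Omega_k$,
$$\psi_k\big((gZ_nN)_n\big)=gZ_{t_k-1}P_k\qquad\text{for all }g\in B_k.$$

(b) Every $g\notin\bigcap_lP_l$ has a null set of fixed points in $\partial(G/N,\mu)$.

*Proof.* Take two outcomes in $\Omega_k$, and mark the second by primes. Suppose that $g,g'\in B_k$, $n\ge t_k-1$, $n'\ge t_k'-1$ and $gZ_n\equiv_Ng'Z'_{n'}$. For $l\ge k$, set
$$y_l=gZ_{\min(n,t_l-1)},\qquad y'_l=g'Z'_{\min(n',t'_l-1)}.$$
We prove $y_l\equiv_{P_l}y'_l$ by downward induction. It holds for large $l$.

Suppose it holds for $l+1$. Then also $y_{l+1}\equiv_{P_l}y'_{l+1}$. By (2), $y_l\in A_l$, and either $y_{l+1}=y_l$ or $y_{l+1}\in y_lX_lA_l$. The same is true with primes. The first separation condition forces both outcomes into the same case. In the first case the conclusion is immediate. In the second it follows from the second separation condition.

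Taking $l=k$ shows that there is a well-defined map $D:G/N\to G/P_k\cup\{*\}$ with
$$D(gZ_nN)=gZ_{t_k-1}P_k$$
for all outcomes in $\Omega_k$, all $g\in B_k$ and all $n\ge t_k-1$. Let $\psi_k$ be the eventual value of $D$ along a path, or $*$ if there is none. This proves (a).

Being shift-invariant, $\psi_k$ is almost surely a function of the boundary point, for every starting point of the walk. If $g\notin\bigcap_l P_l$, then $g\in B_k\setminus P_k$ for all large $k$. On $\Omega_k$, the function $\psi_k$ then distinguishes $Z$ from $gZ$. So the fixed set of $g$ has harmonic measure at most $1-\mathbb P(\Omega_k)$, which tends to zero. ∎

Put $u_j=(j!)^2$. *Block $j$* consists of the levels $u_j\le k<u_{j+1}$. Let $s_j=t_{u_j}$. Then
$$\mathbb P(L_{s_j}\text{ is not in block }j)=u_j/u_{j+1}=(j+1)^{-2}.\tag{3}$$
For normal subgroups $Q,M$, say that level $k$ *forgets $Q$ modulo $M$* if
$$d_M(h\mu_k,\mu_k)\le2^{1-k}\qquad\text{for all }h\in Q\cap A_k^2.$$

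**Lemma 3 (forgetting).** Let $g\in G$ and $N\trianglelefteq G$. Suppose that for arbitrarily large $j$ there are $m\ge j$ and normal subgroups $Q_j,\dots,Q_{m+1}$ such that:

- $g\in Q_j$ and $Q_{m+1}=N$;
- for $j\le i\le m$, every level in block $i$ forgets $Q_i$ modulo $Q_{i+1}$.

Then $g\in K_\mu(N)$.

*Proof.* Fix such a $j$ with $g\in B_{u_j}$. We couple two $\mu$-walks $Z,Z'$ with the same levels, and follow
$$h_n=(Z'_n)^{-1}gZ_n=(\xi'_n)^{-1}h_{n-1}\xi_n.$$

Sample all the levels first. If some $L_{s_i}$ with $j\le i\le m$ lies outside block $i$, take $Z'=Z$. Otherwise $s_j<\dots<s_m$, and we take $\xi'_n=\xi_n$ at all other times.

At time $s_i$, write $k=L_{s_i}$ and $h=h_{s_i-1}$. Given the past, choose the increments $\xi,\xi'$, each with law $\mu_k$, so that
$$\mathbb P(h\xi\not\equiv_{Q_{i+1}}\xi')=d_{Q_{i+1}}(h\mu_k,\mu_k).$$
Call this step a *failure* if $h\in Q_i\cap A_k^2$ but $h_{s_i}\notin Q_{i+1}$. A failure has probability at most $2^{1-u_i}$.

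Consider the event that all these $L_{s_i}$ lie in their blocks, both walks satisfy $\Omega_{u_j}$, and no failure occurs. By Lemma 1 and (3), its probability tends to $1$ as $j\to\infty$, uniformly in $m$.

On this event, $s_i=t_k$ for $k=L_{s_i}$, so (2) gives $h_{s_i-1}\in A_k^2$. Between the times $s_i$, the element $h_n$ is only conjugated. Starting from $h_0=g\in Q_j$, induction gives $h_{s_i}\in Q_{i+1}$. Hence $h_n\in N$ for all $n\ge s_m$.

For $f\in H_\mu(N)$ we have $f(g)-f(e)=\mathbb E[f(gZ_n)-f(Z'_n)]$. Letting $n\to\infty$ and then $j\to\infty$ gives $f(g)=f(e)$. The hypothesis also holds for each conjugate $x^{-1}gx$. Applying the result to this conjugate and to the function $f(x\,\cdot)$ gives $f(gx)=f(x)$. ∎

## 3. Prescribing kernels

We use Neumann's lemma [N]: a group is not a finite union of cosets of subgroups of infinite index.

An ICC group has no non-trivial finite normal subgroup. Consequently,
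$$G/P\text{ ICC},\quad M\trianglelefteq G,\quad M\not\le P\quad\Longrightarrow\quad[M:M\cap P]=\infty.\tag{4}$$
In the next two lemmas, $\mathcal P$ is a finite family of proper normal subgroups of $G$ with ICC quotients.

**Lemma 4.** Let $E$ be a window.

(a) Outside a finite union of right cosets of infinite-index subgroups, every $x\in G$ has $\{x\}$ $E$-separating modulo every $P\in\mathcal P$.

(b) For some $b\in G$, the set $\{b,b^{-1}\}$ is $E$-separating modulo every $P\in\mathcal P$.

*Proof.* (a) It suffices that, for each $P$, we have $x\notin E^3P$ and $x^{-1}sx\not\equiv_Pt$ for all $s\in E^2\setminus P$ and $t\in E^2$. The subgroup $P$ has infinite index. The solutions of $x^{-1}sx\equiv_Pt$, if there are any, form a right coset of the preimage of the centralizer of $sP$. This subgroup has infinite index because $G/P$ is ICC.

(b) By Neumann's lemma, choose a finite set $D$ with $|D|>|\mathcal P|$ such that $z\notin E^4z'P$ for all distinct $z,z'\in D$ and all $P\in\mathcal P$. Let $E'$ be a window containing $E\cup E^2D$. By (a) and Neumann's lemma, choose $x$ with $\{x\}$ $E'$-separating modulo every $P$.

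For $z\in D$ and $b=zx$, the set $\{b\}$ is $E$-separating. Taking inverses shows that $\{b^{-1}\}$ is too. It remains to exclude a relation $ubv\equiv_Pb^{-1}$ with $u,v\in E^2$. Such a relation reads
$$(uz)\,x\,(vz)\equiv_Px^{-1}.$$
If $z$ and $z'$ both satisfy relations of this form for the same $P$, separation gives $uz\equiv_Pu'z'$, and so $z=z'$. Each $P$ therefore excludes at most one element of $D$, and some element remains. ∎

**Lemma 5.** Let $M\le Q$ be normal subgroups of $G$ with $Q/M$ amenable. Suppose that every $P\in\mathcal P$ containing $M$ also contains $Q$. Let $A$ be a window, let $F\subseteq Q$ be finite, and let $\varepsilon>0$.

Then there is a symmetric, finitely supported measure $\lambda$ such that:

- its support is $A$-separating modulo every $P\in\mathcal P$;
- $d_M(h\lambda,\lambda)\le\varepsilon$ for all $h\in F$.

*Proof.* Take a Følner set $\{q_1M,\dots,q_rM\}$ in $Q/M$ whose uniform measure is moved by at most $\varepsilon$ under left multiplication by each element of $F$. Choose representatives $y_i\in q_iM$ successively, so that
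$$y_i\notin A^2y_lP\qquad\text{for all }l<i\text{ and all }P\in\mathcal P\text{ with }M\not\le P.$$
This is possible by (4) and Neumann's lemma in $M$: the forbidden values of $q_i^{-1}y_i$ form finitely many cosets of the subgroups $M\cap P$.

Put $Y=\{y_1,\dots,y_r\}$. For every $P\in\mathcal P$, $a,a'\in A$ and $y,y'\in Y$,
$$ay\equiv_Pa'y'\quad\Longrightarrow\quad a\equiv_Pa'.\tag{5}$$
Indeed, if $M\not\le P$, the congruence forces $y=y'$. If $M\le P$, then $Y\subseteq Q\le P$.

Take $b$ from Lemma 4(b) for a window containing $A\cup AY$. Let $\lambda$ be the law of $yb^\sigma z^{-1}$, where $y,z\in Y$ and $\sigma\in\{\pm1\}$ are independent and uniform. This measure is symmetric.

For $a,c\in A$, write
$$a(yb^\sigma z^{-1})c=(ay)\,b^\sigma\,(z^{-1}c).$$
By the choice of $b$, this element is not in $AP$, and its class modulo $P$ determines that of $ay$. By (5), it determines that of $a$. This proves separation.

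Finally, $yM$ is uniform on the Følner set and independent of the remaining factors. This gives the invariance estimate. ∎

Theorems A and B use the following **symmetric tower**. Enumerate $G$ as $g_1,g_2,\dots$, allowing repetitions. At level $k$, choose a window $B_k$ containing $g_k$ and all earlier $B_i$ and $X_i$. Obtain $\lambda_k$ from Lemma 5 with $A=A_k$ and $\varepsilon=2^{-k}$, the other data being specified below. Set
$$X_k=\operatorname{supp}\lambda_k,\qquad\mu_k=(1-2^{-k})\lambda_k+2^{-k}\operatorname{Unif}(B_k).$$
This is a tower, and $\mu$ is symmetric and fully supported. Moreover, $d_M(h\mu_k,\mu_k)\le2^{1-k}$ for $h\in F$.

**Proof of Theorem A.** Assume condition 1. Amenability and the ICC property follow from (1). If $N'\le K_\mu(N)$, then $H_\mu(N)\subseteq H_\mu(N')$, so $K_\mu(N')\le K_\mu(N)$.

Assume condition 2. We may suppose $\mathcal N\ne\varnothing$. List it as $N_1,N_2,\dots$, with each member repeated infinitely often. Build the symmetric tower using, at level $k$ in block $j$,
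$$M=N_j,\qquad Q=\kappa(N_j),\qquad F=Q\cap A_k^2,\qquad\mathcal P=\{\kappa(N_i):i\le k\}\setminus\{G\}.$$
Condition 2 supplies the hypotheses of Lemma 5.

Fix $N\in\mathcal N$. In infinitely many blocks, every level forgets $\kappa(N)$ modulo $N$. Lemma 3, with $m=j$, gives $\kappa(N)\le K_\mu(N)$.

If $\kappa(N)\ne G$, Lemma 2 applies with $P_l=\kappa(N)$ for all large $l$. Every element outside $\kappa(N)$ therefore has a null fixed set. This gives both $K_\mu(N)=\kappa(N)$ and essential freeness. ∎

**Proof of Corollary A′.** Given such a measure, put $K=K_\mu(\{e\})$. The walk on $G/K$ is non-Liouville, so $K=\{e\}$. The conditions on $G$ now follow from (1).

Conversely, apply Theorem A to the family consisting of $\{e\}$ and the normal closures of the non-identity elements. Set $\kappa(\{e\})=\{e\}$, and $\kappa(N)=G$ for the other members. Every proper quotient is a quotient of $G/N$ for one of these other members, so it is Liouville. ∎

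## 4. Access structures

An infinite direct sum has uncountably many marginals, so we cannot devote separate blocks to each. Instead we use long chains in Lemma 3, organized by the following combinatorial lemma.

A *rule* $S\to T$ is a pair of finite subsets of $\mathbb N=\{1,2,\dots\}$. It defines a map on subsets of $\mathbb N$:
$$\Phi(W)=\begin{cases}W\cup T&\text{if }S\subseteq W,\\ W&\text{otherwise.}\end{cases}$$
A set $W$ *obeys* the rule if $\Phi(W)=W$. In the application, $W$ is the set of erased coordinates.

**Lemma 6.** Let $\mathcal A\subseteq2^{\mathbb N}$ satisfy condition (a) of Theorem B, and put $\mathcal D=\{\mathbb N\setminus J:J\in\mathcal A\}$. There are rules $S_j\to T_j$, with maps $\Phi_j$, such that:

(i) If $W\notin\mathcal D$, then for every $j$ and every finite $F\subseteq\mathbb N$ there is $m\ge j$ with $F\subseteq\Phi_j\circ\dots\circ\Phi_m(W)$.

(ii) If $W\in\mathcal D$, there is a decreasing sequence $(W_j)_{j\ge j_0}$ with intersection $W$ such that $W_j$ obeys rule $j$.

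*Proof.* Write $\mathcal D=\bigcup_n\mathcal D_n$, where the $\mathcal D_n$ are increasing, closed and downward closed. This is possible because the downward closure of a compact family is compact: it is the image of its product with $2^{\mathbb N}$ under intersection.

*Intervals.* Choose $1=v_1<v_2<\cdots$, and put $\Delta_m=(v_m,v_{m+1}]$. Since $\mathcal D_m$ is closed, we can take $v_{m+1}$ so large that, for every $S\subseteq[1,v_m]$,
$$S\cup(v_m,\infty)\notin\mathcal D_m\quad\Longrightarrow\quad S\cup\Delta_m\notin\mathcal D_m.$$
This has the following consequence:

> $(*)$ If $W\in\mathcal D_p$ and $\mathbb N\setminus W$ contains no finite member of $\mathcal A$, then $\Delta_m\not\subseteq W$ for all $m\ge p$.

To see this, take $S=W\cap[1,v_m]$. The complement of $S\cup(v_m,\infty)$ is a finite subset of $\mathbb N\setminus W$, so $S\cup(v_m,\infty)\notin\mathcal D$. Thus $S\cup\Delta_m\notin\mathcal D_m$, whereas every subset of $W$ lies in $\mathcal D_m$.

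For $1\le n\le r$, write $\Delta(n,r)=\Delta_{r^2+n}$. These intervals are pairwise disjoint, and $\Delta(n,r)\subseteq(r,\infty)$.

*Rules.* Round $r$ has the following basic rules:

- (R1) $S\to\Delta(n,r)$, for $n\le r$ and $S\subseteq[1,r]$ with $S\notin\mathcal D_n$;
- (R2) $\Delta(n,r+1)\to\Delta(n,r)$, for $n\le r$;
- (R3) $\Delta(r+1,r+1)\to[1,r]$.

An *$r$-guard* is a set $R\subseteq[1,r]$ that meets every member of $\mathcal A$ contained in $[1,r]$. For instance, $[1,r]$ is one. Replace each basic rule $S\to T$ of round $r$ by all the rules $S\cup R\to T$, with $R$ an $r$-guard. Each round is finite and non-empty. List the resulting rules round by round.

*Proof of (i).* If $W\notin\mathcal D$, then $W$ meets every member of $\mathcal A$. So it contains an $r$-guard for every $r$.

Choose $n\ge2$ such that $F\subseteq[1,n-1]$ and round $n-1$ begins after rule $j$. Since $\mathcal D_n$ is closed, there is $r\ge n$ with $W\cap[1,r]\notin\mathcal D_n$. Let $m$ be the last index in round $r$.

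Apply $\Phi_m,\Phi_{m-1},\dots,\Phi_j$ to $W$, in this order. The set only grows. Round $r$ adds $\Delta(n,r)$ by (R1). Rounds $r-1,\dots,n$ add $\Delta(n,r-1),\dots,\Delta(n,n)$ by (R2). Round $n-1$ then adds $[1,n-1]$ by (R3).

*Proof of (ii).* If $\mathbb N\setminus W$ contains a finite member of $\mathcal A$, then $W$ contains no $r$-guard for large $r$. In this case take $W_j=W$.

Otherwise choose $p$ with $W\in\mathcal D_p$. For $r\ge p$, put
$$W^{(r)}=W\cup\bigcup_{n<p,\ l\ge r}\Delta(n,l).$$
These sets decrease to $W$. We check that $W^{(r)}$ obeys the basic rules of round $r$, and hence the guarded ones.

If the premise $S$ of (R1) lies in $W^{(r)}$, then $S\subseteq W$, because the added intervals miss $[1,r]$. So $S\in\mathcal D_p$. This forces $n<p$, and the conclusion lies in $W^{(r)}$.

For (R2) with $n<p$, the conclusion again lies in $W^{(r)}$. For (R2) with $n\ge p$, and for (R3), the premise is disjoint from the added intervals. By $(*)$ it is not contained in $W$, so it is not contained in $W^{(r)}$.

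Take $W_j=W^{(r)}$ when rule $j$ belongs to round $r$. ∎

**Proof of Theorem B.** Let $\overline G_i$ be the quotient of $G_i$ by its subgroup $\widehat{\{e\}}$. In any ICC quotient of $G_J$, the image of each summand is ICC, because the other summands centralize it. So every ICC quotient of $G_J$ factors through
$$\overline G_J=\bigoplus_{i\in J\setminus I_0}\overline G_i.$$
By (1), the walks on $G_J$ and $\overline G_J$ have the same boundary.

*Necessity.* The preceding observation gives (c), and (1) gives (b). Clearly $\mathcal A(\mu)$ is upward closed and omits $\varnothing$.

For $g\in G$ and $m\ge1$, consider the family of all $J$ for which some $f\in H_\mu(G_{I\setminus J})$ satisfies
$$0\le f\le1,\qquad|f(g)-f(e)|\ge1/m.$$
This family is closed. Indeed, if $J_n\to J$, take a pointwise subsequential limit of corresponding functions $f_n$. It is harmonic by dominated convergence. It is $G_{I\setminus J}$-invariant because each element of that group has finite support. The union of these countably many closed families is $\mathcal A(\mu)$.

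*Reductions for sufficiency.* A symmetric, fully supported measure lifts through any epimorphism to a measure with the same properties: take a fully supported lift and average it with its reflection. By (a), (c) and the first paragraph, we may therefore assume that all $G_i$ are non-trivial ICC groups.

We may also assume $I=\mathbb N$. If $I$ is finite, add infinitely many non-trivial amenable ICC summands, and let membership in $\mathcal A$ depend only on the original indices. At the end, project to the original summands.

Take the rules of Lemma 6, and delete from each $T_j$ the indices of non-amenable groups. This preserves (ii). It also preserves (i), since by (b) every $W\notin\mathcal D$ already contains those indices.

*Construction.* Build the symmetric tower as follows. At level $k$ in block $j$, choose $w\ge k$ with $A_k\subseteq G_{[1,w]}$ and $S_j\cup T_j\subseteq[1,w]$. Apply Lemma 5 inside $G_{[1,w]}$, with
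$$M=G_{S_j},\qquad Q=G_{S_j\cup T_j},\qquad\mathcal P=\{G_V:V\subsetneq[1,w],\ V\text{ obeys rule }j\}.$$
Let $F$ be the projection of $A_k^2$ to $G_{T_j}$. The hypotheses of Lemma 5 hold, and we obtain two properties for every $W\subseteq\mathbb N$.

- **(P1)** If $W$ obeys rule $j$ and $[1,k]\not\subseteq W$, then $X_k$ is $A_k$-separating modulo $G_W$. Indeed, congruences in $G_{[1,w]}$ depend only on $V=W\cap[1,w]$.
- **(P2)** Level $k$ forgets $G_{\Phi_j(W)}$ modulo $G_W$. This is trivial if $S_j\not\subseteq W$. Otherwise $M\le G_W$, and each $h\in G_{W\cup T_j}\cap A_k^2$ is congruent modulo $G_W$ to its projection in $F$.

*Verification.* Let $J\subseteq\mathbb N$ and $W=\mathbb N\setminus J$, so that $G/G_W=G_J$.

Suppose $J\notin\mathcal A$. Given $g\in G$ and $j$, apply Lemma 6(i) to the support of $g$ to obtain $m$. Set
$$Q_i=G_{\Phi_i\circ\dots\circ\Phi_m(W)}\quad(j\le i\le m),\qquad Q_{m+1}=G_W.$$
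By (P2) and Lemma 3, $g\in K_\mu(G_W)$. Thus $\mu_J$ is Liouville.

Suppose $J\in\mathcal A$. Take $W_j$ from Lemma 6(ii), and put $P_k=G_{W_j}$ for $k$ in block $j$. These subgroups decrease to $G_W$. Since $J\ne\varnothing$, property (P1) applies to $W_j$ for all large $k$. By Lemma 2, the non-trivial group $G_J$ acts essentially freely on its boundary. In particular, $\mu_J$ is not Liouville. ∎

## 5. Removing amenability

We replace Følner sets in the group by long intervals of time.

Stopping transforms of $\rho$ are closed under countable mixtures, under convolutions, and under taking further stopping transforms. For a measure $\theta$ on $\mathbb N$, write $\rho^\theta=\sum_n\theta(n)\rho^{*n}$, and let $\theta^+$ be $\theta$ shifted by one.

If $\rho$ is non-degenerate and $H$ has infinite index, then
$$\rho^{*n}(Hx)\to0\qquad\text{for every }x.\tag{6}$$
Indeed, the induced chain on $H\backslash G$ is irreducible and preserves the infinite counting measure, so it is not positive recurrent.

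**Lemma 7.** Let $\rho$ be fully supported, $N\trianglelefteq G$, $A$ a window and $\varepsilon>0$. Let $\mathcal P$ be a finite family of normal subgroups with ICC quotients, none containing $N$.

Then there are a stopping transform $\lambda$ of $\rho$, a measure $\theta$ on $\mathbb N$, and a finite set $X$ that is $A$-separating modulo every $P\in\mathcal P$, such that
$$\lambda(X)\ge1-\varepsilon,\qquad d_N(\lambda,\rho^\theta)\le\varepsilon,\qquad d(\theta,\theta^+)\le\varepsilon.$$

*Proof.* We stop the walk on a sparse random set. The parameters $\delta\in(0,1)$ and $T,c,n\in\mathbb N$ will be chosen in this order.

*The stopping rule.* For each $P\in\mathcal P$, mark each element of $G/P$ with probability $\delta$, all independently. Denote the marking by $\mathfrak m$. Call $x\in G$ marked if $xP$ is marked for every $P\in\mathcal P$. This has probability $q=\delta^{|\mathcal P|}$.

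Let $Y$ be the $\rho$-walk, and let $U$ be uniform on $[1,n]$, with $Y,U,\mathfrak m$ independent. Put $V_s=Y_{U+sn}$ for $1\le s\le T$. Let $\sigma$ be the first $s$ for which $V_s$ is marked, or $T$ if there is none. For fixed $\mathfrak m$, the law $\lambda_{\mathfrak m}$ of $V_\sigma$ is a stopping transform.

Let $\Gamma$ be the minimum of $T$ and an independent geometric variable on $\mathbb N$ with parameter $q$. Write $\gamma_s=\mathbb P(\Gamma=s)$, and let $\theta$ be the law of $U+n\Gamma$. Then $V_\Gamma$ has law $\rho^\theta$, and $d(\theta,\theta^+)\le1/n$.

Let $X_{\mathfrak m}$ consist of the marked $x$ such that, for every $P\in\mathcal P$:

- $\{x\}$ is $A$-separating modulo $P$;
- $xP$ is the only marked element in the image of $A^2xA^2$ in $G/P$.

This set is $A$-separating modulo each $P$. Indeed, for $x,x'\in X_{\mathfrak m}$, a congruence $axb\equiv_Pa'x'b'$ first forces $x\equiv_Px'$, and then $a\equiv_Pa'$.

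*Randomness invisible modulo $N$.* By (4) and Neumann's lemma, choose a set $C\subseteq N$ of $c$ elements that are distinct modulo every $P\in\mathcal P$. Write
$$\rho=\eta\operatorname{Unif}(C)+(1-\eta)\rho',\qquad0<\eta<1,$$
and use independent coins to decide from which part each increment is drawn.

Let $\mathcal F$ be generated by $U$, the coins, and the increments drawn from $\rho'$. Each $V_sN$ is $\mathcal F$-measurable. Given $\mathcal F$, the remaining increments are independent and uniform on $C$.

Outside an $\mathcal F$-measurable event of probability at most $T(1-\eta)^n$, each time interval $(U+(s-1)n,U+sn]$ contains a $C$-increment. Conditionally on $\mathcal F$, a product containing such an increment lies in a given $P$-coset with probability at most $1/c$, even if all its other factors are fixed. Put
$$\zeta=\frac{2T^2|\mathcal P||A|^4}{c}+T(1-\eta)^n.$$
By union bounds, each of the following statements holds with probability at least $1-\zeta$.

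- **(G1)** $V_{s'}\notin A^2V_sA^2P$ for all $s\ne s'$ and all $P\in\mathcal P$.
- **(G2)** If $V'$ is a conditionally independent copy of $V$ given $\mathcal F$, then the $2T$ elements $V_s,V'_s$ are distinct modulo every $P\in\mathcal P$.

*The mass of $X_{\mathfrak m}$.* By Lemma 4(a) and (6), all the sets $\{V_s\}$ are $A$-separating modulo every $P$ with probability $1-o(1)$ as $n\to\infty$.

Condition on a sequence $V$ satisfying (G1). The probability that no $V_s$ is marked is $(1-q)^T$. The index $\sigma$ depends only on the marks of the cosets $V_sP$. Apart from $V_\sigma P$ itself, none of these cosets lies in the image of $A^2V_\sigma A^2$. The other marks in that image are therefore still independent. It follows that
$$\mathbb E\,\lambda_{\mathfrak m}(G\setminus X_{\mathfrak m})\le|\mathcal P||A|^4\delta+(1-q)^T+\zeta+o(1).\tag{7}$$

*The image modulo $N$.* Put $\pi_s=\mathbb P(\sigma=s\mid\mathcal F,\mathfrak m)$. Define $\sigma'$ from $V'$ using the same marking, which is independent of $(\mathcal F,V,V')$.

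Given sequences satisfying (G2), the indices $\sigma,\sigma'$ are independent with law $(\gamma_s)$. Since $\mathbb E\pi_s^2=\mathbb P(\sigma=\sigma'=s)$, we get
$$|\mathbb E\pi_s-\gamma_s|\le\zeta,\qquad|\mathbb E\pi_s^2-\gamma_s^2|\le\zeta.$$
Hence $\mathbb E(\pi_s-\gamma_s)^2\le3\zeta$.

For a union $E$ of $N$-cosets, the events $\{V_s\in E\}$ belong to $\mathcal F$. Thus
$$\lambda_{\mathfrak m}(E)-\rho^\theta(E)=\sum_s\mathbb E\big[(\pi_s-\gamma_s)\mathbf 1_{\{V_s\in E\}}\mid\mathfrak m\big].$$
Taking the supremum over $E$ and averaging gives
$$\mathbb E\,d_N(\lambda_{\mathfrak m},\rho^\theta)\le T\sqrt{3\zeta}.\tag{8}$$

Choose $\delta$ small, and then $T$, $c$ and $n$ successively large. We can arrange that $1/n\le\varepsilon$ and that the right sides of (7) and (8) have sum less than $\varepsilon$. For some marking, the sum of the two errors is then less than $\varepsilon$. Take $\lambda=\lambda_{\mathfrak m}$, and let $X$ be a sufficiently large finite subset of $X_{\mathfrak m}$. ∎

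**Proof of Theorem C.** Assume condition 1, and let $M\in\mathcal M$. By (1), $H_\mu(M)=H_\mu(\widehat M)$. If $\widehat M=G$, this space consists of constants. If $N\le\widehat M$ for some $N\in\mathcal N$, it is contained in $H_\mu(N)=H_\rho(N)$. In either case all its members are $\rho$-harmonic, a contradiction.

Assume condition 2. The measure $\tilde\rho=\sum_{n\ge1}2^{-n}\rho^{*n}$ is a fully supported stopping transform of $\rho$. It has the same bounded harmonic functions, since $\tilde\rho=\frac12\rho+\frac12\rho*\tilde\rho$. So we may assume that $\rho$ is fully supported.

Add $G$ to $\mathcal N$, and list $\mathcal N$ as $N_1,N_2,\dots$, with each member repeated infinitely often. Let $\mathcal P_k$ be increasing finite families with union $\{\widehat M:M\in\mathcal M\}$.

*Construction.* We build a tower of stopping transforms. Suppose the levels below $k$ have been chosen, and let $k$ lie in block $j$. The law of $Z_{t_k-1}$ is already determined:
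$$\alpha_k=\frac1k\sum_{n\ge0}\Big(\sum_{i<k}p_i\mu_i\Big)^{*n}.$$
It is the law of the $\rho$-walk $Y$ at some almost surely finite randomized stopping time $\tau_k\ge0$.

Choose a finite set $F_k$ with $\alpha_k(F_k)\ge0.9$. By (6) and dominated convergence, choose $m_k$ such that
$$(\rho^{*m_k}*\alpha_k)(F_kP)\le0.1\qquad\text{for all }P\in\mathcal P_k.\tag{9}$$
Choose a window $B_k$ that contains the $k$-th element of an enumeration of $G$, meets the tower requirements, and satisfies $\rho^{*m_k}(B_k)\ge0.9$.

Next choose $0<\varepsilon_k\le2^{-k-1}$ so small that
$$\mathbb E\min(1,\varepsilon_k\tau_{u_j})\le2^{-k}.\tag{10}$$
Apply Lemma 7 to $N_j,A_k,\varepsilon_k,\mathcal P_k$ to obtain $\lambda_k,\theta_k,X_k$. Put
$$\mu_k=(1-2^{-k-1})\lambda_k+2^{-k-1}\rho.$$
Then $\mu_k(X_k)\ge1-2^{-k}$ and $d_{N_j}(\mu_k,\rho^{\theta_k})\le2^{-k}$. The resulting $\mu$ is a fully supported stopping transform of $\rho$.

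*Equality for $N\in\mathcal N$.* Let $k$ lie in block $j$. Let $\Theta$ have law $\theta_k$ and be independent of $(Y,\tau_{u_j})$. Then $Y_{\tau_{u_j}+\Theta}$ has law $\alpha_{u_j}*\rho^{\theta_k}$, and $Y_\Theta$ has law $\rho^{\theta_k}$. Conditioning on $(Y,\tau_{u_j})$ and using (10) gives
$$d(\alpha_{u_j}*\rho^{\theta_k},\rho^{\theta_k})\le2^{-k}.$$

Let $\omega_j$ be the mixture of the measures $\rho^{\theta_k}$ over block $j$, with weights proportional to $p_k$. The law of $Z_{s_j}$ is $\sum_{k\ge u_j}u_jp_k\,\alpha_{u_j}*\mu_k$. Using (3), we obtain
$$d_{N_j}(\operatorname{Law}Z_{s_j},\omega_j)\le(j+1)^{-2}+2^{1-u_j},\qquad d(\rho*\omega_j,\omega_j)\le2^{-u_j}.$$

If $f\in H_\mu(N)$, optional stopping gives $f(x)=\mathbb Ef(xZ_{s_j})$. Along the indices $j$ with $N_j=N$, the first estimate shows that $P_{\omega_j}f\to f$ uniformly. The second then shows that $P_\rho f=f$. Hence $H_\mu(N)=H_\rho(N)$.

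*Strict inclusion for $M\in\mathcal M$.* Put $P=\widehat M$. Choose $k$ with $P\in\mathcal P_k$ and $\mathbb P(\Omega_k)\ge0.9$. Apply Lemma 2(a) with all the subgroups equal to $P$, and define
$$f(g)=\mathbb P\big(\psi_k((gZ_nP)_n)\in F_kP/P\big).$$
Shift-invariance gives $f\in H_\mu(P)\subseteq H_\mu(M)$. For $g\in B_k$,
$$|f(g)-(g\alpha_k)(F_kP)|\le0.1.$$
Thus $f(e)\ge0.8$. On the other hand, (9) and $\rho^{*m_k}(B_k)\ge0.9$ give
$$\sum_g\rho^{*m_k}(g)f(g)\le0.3.$$
So $f$ is not $\rho$-harmonic. ∎

**Proof of Corollary C′.** If one factor has no non-trivial ICC quotient, the first paragraph of the proof of Theorem B identifies the whole boundary with that of the other marginal.

Suppose both factors have non-trivial ICC quotients. Replace each $\rho_i$ by $(\delta_e+\rho_i)/2$. This preserves its harmonic functions and makes $\rho=\rho_1\times\rho_2$ non-degenerate. The subgroup $\widehat{\{e\}}$ of $G_1\times G_2$ contains neither factor. Apply Theorem C with
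$$\mathcal N=\{G_1\times\{e\},\ \{e\}\times G_2\},\qquad\mathcal M=\{\{e\}\}.$$
The marginals of the resulting $\mu$ have the same bounded harmonic functions as $\rho_1$ and $\rho_2$.

Let $\varphi_1,\varphi_2$ be bounded measurable functions on the marginal boundaries, with harmonic extensions $f_1,f_2$. The function $f_1(x_1)f_2(x_2)$ is $\rho$-harmonic, hence $\mu$-harmonic. Its limit along the $\mu$-walk is $\varphi_1\varphi_2$. So the $\mu$-harmonic extension of $\varphi_1\varphi_2$ is $\rho$-harmonic.

This property is preserved by linear combinations and by bounded almost everywhere limits. By the monotone class theorem, it holds for every bounded function measurable with respect to the σ-algebra generated by the two marginal boundaries. But some bounded $\mu$-harmonic function is not $\rho$-harmonic. Therefore the marginal boundaries do not generate the Poisson boundary. ∎
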